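\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the stability criteria for monolayers and bilayers
in a copolymer-homopolymer blend model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criteria of van Gennip and Peletier
for the linear stability of straight mono- and bilayers in a sharp-interface model
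of diblock copolymer-homopolymer blends. Writing the nonlocal energy in terms of a
second primitive of the Green's function reduces the second variation to
differentiation under an integral sign. On each nonconstant Fourier mode both
structures then lead to the same quadratic form in two variables, up to the value
of one weight, and both criteria express the sign of its determinant.

The same determinant shows that the bilayer is stable for every domain size if its
inner interfaces are at least twice as expensive as its outer ones, and that the
first Fourier mode alone decides the stability of the monolayer.
\\[2\jot]
\textbf{Keywords:} block copolymers, copolymer-homopolymer blends, Ohta-Kawasaki
energy, second variation, linear stability\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 49Q10, 49N99, 82D60
\end{abstract}

\section{Introduction}

\subsection{Layered patterns in copolymer-homopolymer blends}

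Molecules that consist of two mutually repelling parts often assemble into sheets
that are thin in one direction and extended in the others. The lipid membrane is
the best-known example. Whether such a sheet stays flat depends on a competition
between the cost of its interfaces and the bonds that keep the two parts together.

A simple model for this competition describes a diblock copolymer, with parts U
and V, mixed with a homopolymer, called the 0-phase~\cite{ChoksiRen05}. On the
periodic strip $S_L:=\T_L\times\R$, where $\T_L:=\R/L\Z$, its energy is
\[
\F(u,v)=c_0\int_{S_L}|\nabla(u+v)|+c_u\int_{S_L}|\nabla u|
+c_v\int_{S_L}|\nabla v|+\|u-v\|_{H^{-1}(S_L)}^2 .
\]
Here $u$ and $v$ are the characteristic functions of two disjoint sets of equal
area, and $c_0,c_u,c_v\geq0$ are not all zero.

A \emph{monolayer} consists of a straight U-layer next to a straight V-layer, both
of width $\delta$. A VUV \emph{bilayer} consists of a U-layer of width $2\delta$
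between two V-layers of width $\delta$. The \emph{optimal widths}, which minimise
the energy per unit mass~\cite{GP08}, are respectively
\[
\delta_m:=\sqrt[3]{\tfrac32(c_0+c_u+c_v)}\qquad\text{and}\qquad
\delta_b:=\sqrt[3]{\tfrac34(c_0+c_u+2c_v)} .
\]

\subsection{Stability of mono- and bilayers in two dimensions}

Van Gennip and Peletier~\cite{GP09} determined exactly when these structures are
linearly stable under perturbations of their interfaces
(Definition~\ref{def:stability} below). To state their results we set, for $t>0$,
\begin{gather*}
A(t):=\frac{t^3}3-t+\tanh t=\int_0^t(s^2-\tanh^2s)\,ds>0,\\
w_m(t):=\frac{1+e^{-2t}}2,\qquad w_b(t):=\frac{1-e^{-4t}}4 .
\end{gather*}
For $w>0$ the polynomial
\begin{equation}\label{eq:P}
P(X):=X^2-\bigl(A(t)-w\tanh^2t\bigr)X-A(t)\,w
\end{equation}
is negative at $X=0$, so it has one negative and one positive root. We call the
positive root $X_+(t,w)$ and define
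\begin{equation}\label{eq:f1g1}
f_1(\ell):=1-\frac3{t^3}X_+\bigl(t,w_m(t)\bigr),\qquad
g_1(\ell):=1-\frac3{t^3}X_+\bigl(t,w_b(t)\bigr),\qquad
\text{where } t=\frac{2\pi}\ell .
\end{equation}
These are the functions $f_1$ and $g_1$ of~\cite{GP09} in a shorter form; see
Appendix~\ref{app:compare}. The main results of that paper are the following.

\begin{theorem}\label{th:mono}
Let $c_u=c_v$. Then the monolayer of optimal width is linearly stable if and only if
\[
\mu:=\frac{c_u}{2c_u+c_0}\ \geq\ \sup_{k\geq1}f_1\Bigl(\frac{L}{k\delta_m}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{th:bi}
The VUV bilayer of optimal width is linearly stable if and only if
\[
\zeta:=\frac{c_u+c_v}{c_0+c_u+2c_v}\ \geq\ \sup_{k\geq1}g_1\Bigl(\frac{L}{k\delta_b}\Bigr).
\]
\end{theorem}

The purpose of this paper is to prove both theorems by one short argument. That
argument also makes the dependence on $L$ explicit.

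\begin{corol}\label{cor:size}
\begin{enumerate}
\item If $\zeta\geq\frac23$, then the VUV bilayer of optimal width is linearly
stable for every $L$.
\item Let $c_u=c_v$. The monolayer of optimal width is linearly stable if and only
if $\mu\geq f_1(L/\delta_m)$. It is unstable whenever $L\geq2\pi\delta_m$.
\end{enumerate}
\end{corol}

In~\cite{GP09} it is proved that some threshold below $1$ has the first property,
and that the monolayer is unstable for large $L$. The size of these thresholds,
and the dominance of the first mode, are read off there from plots.

\subsection{Earlier work and the idea of the proof}

Second variations for the two-phase version of $\F$ were calculated by
Muratov~\cite{Muratov02} and by Choksi and Sternberg~\cite{ChoksiSternberg07}, and
the stability of two-phase lamellae is studied in, among
others,~\cite{RenWei05,MoriniSternberg14}. For mixtures with a third phase, Glasner
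and Orizaga~\cite{GlasnerOrizaga18} linearise a free boundary evolution around
multilayers, and Du, Scott, and Xu~\cite{DuScottXu24} derive asymptotics for curved
bilayers. We know of no proof of Theorems~\ref{th:mono} and~\ref{th:bi} other than
the original one.

That proof writes the nonlocal energy of the bilayer as a sum of six integrals and
splits each of them into nine pieces before differentiating. It then passes to
Fourier modes and treats the two structures separately. In each case eigenvalues
are computed explicitly, and the roots of a quadratic are located by means of
transcendental inequalities. We keep the setting and the Fourier decomposition
of~\cite{GP09}, and replace the rest by two observations.
\begin{itemize}
\item After integrating the Green's function twice across the layers, the
perturbation appears in the integrand instead of in the domain of integration. One
formula then gives the second variation of both structures. The same device is used
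for the fractional perimeter of a
subgraph~\cite{BorthagarayLiNochetto19,CozziLombardini21}.
\item Only perturbations that bend the layer as a whole have to be tested. For these,
completing a square gives the same form~\eqref{eq:R} for both structures. Its
determinant is $-P$, and the inequality $P(0)<0$ selects the relevant root.
\end{itemize}
The reflection symmetry behind the second point is already visible in the
eigenvectors listed in~\cite{GP09}; here it is used from the start. No result
of~\cite{GP09} is needed in the proofs.

\subsection{Structure of this paper}

Section~\ref{sec:def} introduces a common notation for the two structures. The
second variation is computed in Section~\ref{sec:derivatives}, and its sign is
determined in Section~\ref{sec:stability}. Section~\ref{sec:green} verifies the
classical properties of the Green's function that we use, and
Section~\ref{sec:discussion} compares the two structures.
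Appendix~\ref{app:compare} translates~\eqref{eq:f1g1} into the notation
of~\cite{GP09}.

\section{Definitions and conventions}\label{sec:def}

\subsection{Problem setting}

Points of $S_L$ are written $(x,y)$, and integrals in $x$ or $x'$ are over $\T_L$.
For bounded, compactly supported $\rho$ with $\int\rho=0$ the norm in $\F$ is
$\|\rho\|_{H^{-1}(S_L)}^2:=\int_{S_L}\rho\,(G*\rho)$, where
\begin{equation}\label{eq:G}
G(x,y):=-\frac1{2\pi}\log\Bigl|2\sin\frac{\pi(x+\iu y)}L\Bigr|
\end{equation}
is the Green's function of $-\Delta$ on $S_L$. The first three terms of $\F$ charge
$c_u+c_0$, $c_v+c_0$, and $c_u+c_v$ per unit length of U-0, V-0, and U-V interface.

We describe a straight structure by the heights $y_1<\dots<y_n$ of its interfaces,
the jumps $q_i$ of $u-v$ across them in the upward direction, and their costs $d_i$
per unit length. At optimal width, and with $c_u=c_v$ for the monolayer, these are
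as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c|c}
 &\delta&\theta&(y_i)&(q_i)&(d_i)\\ \hline
\text{monolayer}&\delta_m&\mu&\delta\,(-1,0,1)&(1,-2,1)
 &\frac43\delta^3\bigl(\frac{1-\theta}2,\theta,\frac{1-\theta}2\bigr)\\
\text{bilayer}&\delta_b&\zeta&\delta\,(-2,-1,1,2)&(-1,2,-2,1)
 &\frac43\delta^3(1-\theta,\theta,\theta,1-\theta)
\end{array}
\]
Note that $0\leq\theta\leq1$ in both cases, and that $\mu\leq\frac12$. We also need
the matrix $\gamma_{ij}:=q_iq_j|y_i-y_j|$, which equals
\begin{equation}\label{eq:gamma}
\delta\begin{pmatrix}0&-2&2\\-2&0&-2\\2&-2&0\end{pmatrix}
\qquad\text{and}\qquad
\delta\begin{pmatrix}0&-2&6&-4\\-2&0&-8&6\\6&-8&0&-2\\-4&6&-2&0\end{pmatrix}
\end{equation}
respectively. Its row sums are $0$ for $i\in\{1,n\}$ and $-4\delta$ otherwise.

Given $p\in W^{1,2}(\T_L;\R^n)$, let $(u_\e,v_\e)$ be obtained by moving the $i$th
interface to the graph of $y_i+\e p_i$. Since $p$ is bounded, the graphs stay
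ordered for small $|\e|$.

\begin{definition}\label{def:stability}
The perturbation $p$ is \emph{admissible} if $\int u_\e=\int v_\e$, and
\emph{mass preserving} if both integrals equal $\int u_0$. The structure is
\emph{(linearly) stable} if
$\frac{d^2}{d\e^2}\F(u_\e,v_\e)\big|_{\e=0}\geq0$ for all mass preserving $p$.
\end{definition}

This is the definition of~\cite{GP09}, except that we number the interfaces from
the bottom and measure all displacements upwards.

\subsection{Fourier transformation}

For $\kappa\in\frac{2\pi}L\Z$ we write
$\hat p(\kappa):=L^{-1/2}\int p(x)e^{-\iu\kappa x}\,dx$. We use two facts about $G$,
both checked in Section~\ref{sec:green}. First, for each $Y>0$,
\begin{equation}\label{eq:Gbound}
x\mapsto\sup_{|y|\leq Y}|G(x,y)|\quad\text{is integrable on }\T_L .
\end{equation}
Second, for all $y\in\R$,
\begin{equation}\label{eq:Gfourier}
G_\kappa(y):=\int G(x,y)e^{-\iu\kappa x}\,dx=
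\begin{cases}-\frac12|y|&\text{if }\kappa=0,\\[2pt]
\frac1{2|\kappa|}e^{-|\kappa||y|}&\text{if }\kappa\neq0.\end{cases}
\end{equation}

\section{Geometrical derivatives of the energy}\label{sec:derivatives}

\begin{theorem}\label{th:secondvar}
For admissible $p$ the function $\e\mapsto\F(u_\e,v_\e)$ is of class $C^2$ near
$0$, and
\begin{equation}\label{eq:secondvar}
\frac{d^2}{d\e^2}\F(u_\e,v_\e)\Big|_{\e=0}
=\sum_{\kappa\in\frac{2\pi}L\Z}
\Bigl[Q_\kappa\bigl(\re\hat p(\kappa)\bigr)+Q_\kappa\bigl(\im\hat p(\kappa)\bigr)\Bigr],
\end{equation}
where, for $\xi\in\R^n$,
\begin{equation}\label{eq:Q}
Q_\kappa(\xi):=\kappa^2\sum_id_i\xi_i^2+\sum_{i,j}\gamma_{ij}\xi_i^2
+2\sum_{i,j}q_iq_jG_\kappa(y_i-y_j)\,\xi_i\xi_j .
\end{equation}
\end{theorem}

\begin{proof}
The interfacial terms equal $\sum_id_i\int\sqrt{1+\e^2p_i'^2}\,dx$. By dominated
convergence this is $C^2$ in $\e$, with second derivative $\sum_id_i\int p_i'^2$ at
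$\e=0$.

For the nonlocal term $N(\e):=\|u_\e-v_\e\|_{H^{-1}(S_L)}^2$, define
\[
K(x,y):=\int_0^y(y-s)\,G(x,s)\,ds\qquad(x\neq0\text{ in }\T_L),
\]
so that $\partial_y^2K=G$. By the definition of the jumps, every $\psi\in C^1(\R)$
satisfies
\[
\int_\R(u_\e-v_\e)(x,y)\,\psi'(y)\,dy=-\sum_iq_i\,\psi\bigl(y_i+\e p_i(x)\bigr).
\]
We apply this to each of the two vertical integrations in $N(\e)$ and find
\begin{equation}\label{eq:N}
N(\e)=-\sum_{i,j}q_iq_j\iint
K\Bigl(x-x',\,y_i-y_j+\e\bigl(p_i(x)-p_j(x')\bigr)\Bigr)\,dx\,dx' .
\end{equation}
By~\eqref{eq:Gbound}, for bounded $y$ the functions $K$, $\partial_yK$, and
$\partial_y^2K$ are dominated by an integrable function of $x$. Since $p$ is
bounded, $N$ is therefore $C^2$ and may be differentiated under the integral sign:
\[
N''(0)=-\sum_{i,j}q_iq_j\iint G(x-x',y_i-y_j)\bigl(p_i(x)-p_j(x')\bigr)^2\,dx\,dx' .
\]
Expanding the square and using $\int G(x,y)\,dx=-\frac12|y|$ gives
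\[
N''(0)=\sum_{i,j}\gamma_{ij}\int p_i^2\,dx
+2\sum_{i,j}q_iq_j\iint G(x-x',y_i-y_j)\,p_i(x)\,p_j(x')\,dx\,dx' .
\]
Adding the interfacial contribution and applying Parseval's identity
yields~\eqref{eq:secondvar}.
\end{proof}

\begin{remark}
Both structures are stationary under mass preserving perturbations. The interfacial
terms are even in $\e$, and~\eqref{eq:N} gives
$N'(0)=\frac14\sum_{i,j}\gamma_{ij}(y_i-y_j)\int(p_i-p_j)$. Preservation of mass
implies $\int p_i=\int p_{n+1-i}$. Reversing the order of the indices therefore
changes the sign of this sum, so it vanishes.
\end{remark}

\section{Stability}\label{sec:stability}

\subsection{The sign of a single mode}

\begin{lemma}\label{lem:zero}
If $p$ is admissible, then $Q_0(\hat p(0))\geq0$.
\end{lemma}

\begin{proof}
Let $\xi:=\hat p(0)\in\R^n$ and $s_i:=\xi_{i+1}-\xi_i$, so that the area of the
$i$th layer changes by $\e\sqrt L\,s_i$. By~\eqref{eq:Q} and~\eqref{eq:Gfourier},
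$Q_0(\xi)=\sum_{i<j}\gamma_{ij}(\xi_i-\xi_j)^2$, which we evaluate
with~\eqref{eq:gamma}. For the monolayer it equals $4\delta s_1s_2$, and
admissibility means $s_1=s_2$. For the bilayer it equals
$4\delta\bigl(s_2(s_1+s_3)-2s_1s_3\bigr)$, and admissibility means $s_2=s_1+s_3$,
which leaves $4\delta(s_1^2+s_3^2)$.
\end{proof}

\begin{lemma}\label{lem:mode}
Let $\kappa>0$, $t:=\kappa\delta$, and $X:=\frac13(1-\theta)t^3$. Let $w:=w_m(t)$
for the monolayer and $w:=w_b(t)$ for the bilayer. Then
\[
Q_\kappa\geq0\text{ on }\R^n
\quad\Longleftrightarrow\quad P(X)\leq0
\quad\Longleftrightarrow\quad \theta\geq1-\frac3{t^3}X_+(t,w).
\]
\end{lemma}

\begin{proof}
With $\nu:=e^{-t}$ and the row sums of~\eqref{eq:gamma}, formula~\eqref{eq:Q} becomes
\[
\kappa Q_\kappa(\xi)=\kappa^3\sum_id_i\xi_i^2-4t\sum_{1<i<n}\xi_i^2
+\sum_{i,j}q_iq_j\,\nu^{|y_i-y_j|/\delta}\,\xi_i\xi_j .
\]
This form is invariant under reversing the order of the coordinates. Hence even
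vectors ($\xi_{n+1-i}=\xi_i$) and odd vectors ($\xi_{n+1-i}=-\xi_i$) are orthogonal
with respect to it, and can be tested separately. Put
$D:=(\frac13t^3-t-X)a^2+Xb^2$. For the monolayer
\begin{align*}
\tfrac14\kappa Q_\kappa(b,a,b)&=D+a^2-2\nu ab+\tfrac12(1+\nu^2)b^2,\\
\tfrac14\kappa Q_\kappa(-b,0,b)&=\bigl(X+\tfrac12(1-\nu^2)\bigr)b^2\geq0,
\end{align*}
and for the bilayer
\[
\tfrac18\kappa Q_\kappa(\pm b,\pm a,a,b)
=D+a^2-\nu ab+\tfrac14b^2\mp\nu^2\bigl(a-\tfrac12\nu b\bigr)^2 .
\]
For the bilayer the odd form is thus at least as large as the even one. In both
cases it therefore suffices to test even vectors.

Since $\tanh t=(1-\nu^2)/(1+\nu^2)$ and $\sech t=2\nu/(1+\nu^2)$, completing the
square in $b$ gives
\begin{align*}
a^2-2\nu ab+\tfrac12(1+\nu^2)b^2&=a^2\tanh t+w_m(t)\,(b-a\sech t)^2,\\
(1-\nu^2)(a^2-\nu ab)+\tfrac14(1-\nu^4)b^2&=a^2\tanh t+w_b(t)\,(b-a\sech t)^2 .
\end{align*}
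So for both structures the even form is a positive multiple of
\begin{equation}\label{eq:R}
R(a,b):=(A-X)\,a^2+X\,b^2+w\,(b-a\sech t)^2,\qquad A=A(t).
\end{equation}
The coefficient $X+w$ of $b^2$ is positive. Hence $R\geq0$ if and only if its
determinant
\[
(A-X+w\sech^2t)(X+w)-w^2\sech^2t=-P(X)
\]
is nonnegative. As $X\geq0$ and the roots of $P$ have opposite signs, this means
$X\leq X_+(t,w)$, which is the stated condition on $\theta$.
\end{proof}

\subsection{Stability of the monolayer and the bilayer}

\begin{proof}[Proof of Theorems~\ref{th:mono} and~\ref{th:bi}]
For $\kappa=2\pi k/L$ with $k\geq1$ we have $t=2\pi/\ell$ with $\ell=L/(k\delta)$.
By Lemma~\ref{lem:mode} and~\eqref{eq:f1g1}, the condition in either theorem says
exactly that $Q_\kappa\geq0$ for all these $\kappa$.

If it holds, then by Lemma~\ref{lem:zero} and $Q_{-\kappa}=Q_\kappa$ every term
in~\eqref{eq:secondvar} is nonnegative, and the structure is stable. If it fails,
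choose $\kappa>0$ and $\xi$ with $Q_\kappa(\xi)<0$. The perturbation
$p(x)=\xi\cos\kappa x$ is mass preserving, and its second variation is
$\frac L2Q_\kappa(\xi)<0$.
\end{proof}

\begin{remark}
The proof shows that a stable structure has nonnegative second variation in all
admissible directions, including those that change the mass. The results for the
UVU bilayer follow by exchanging $u$ and $v$.
\end{remark}

\subsection{Dependence on the domain size}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Multiplying by $\cosh^2t$ shows that $P(X)\leq0$ is equivalent to
\begin{equation}\label{eq:crit}
A\cosh^2t-X\sinh^2t\geq\frac{X^2}{X+w}.
\end{equation}
The left-hand side equals
$\frac13t^3+\frac16\theta t^3(\cosh2t-1)-\frac12(t+t\cosh2t-\sinh2t)$. After
expanding it and dividing by $t^3/3$, the condition reads
\begin{equation}\label{eq:series}
\sum_{j\geq1}\beta_j\frac{(2t)^{2j}}{(2j)!}\geq
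\frac{(1-\theta)^2t^3}{3w+(1-\theta)t^3},\qquad
\beta_j:=\frac\theta2-\frac3{(j+1)(2j+3)} .
\end{equation}

\emph{Bilayer.} If $\theta\geq\frac23$, then all $\beta_j$ are positive, and the
left-hand side of~\eqref{eq:series} is at least $\frac1{15}t^2+\frac8{63}t^4$.
Comparing the Taylor series of $s\cosh s$ and $(1+\frac13s^2)\sinh s$ gives
$s\coth s\leq1+\frac13s^2$ for $s>0$. Together with $2t\leq\frac12+2t^2$ this bounds
the right-hand side by
\[
\frac{t^3}{27w_b(t)}=\frac{t^2}{27}\,(2t+2t\coth2t)
\leq\frac{t^2}{18}+\frac{10t^4}{81}<\frac{t^2}{15}+\frac{8t^4}{63}.
\]
So~\eqref{eq:series} holds for all $t>0$.

\emph{Monolayer.} Here $\theta\leq\frac12$, so $\beta_1<0$. If $\theta=0$, then all
$\beta_j$ are negative and~\eqref{eq:series} fails for every $t$. Otherwise the
$\beta_j$ increase to $\theta/2>0$; let $J\geq2$ be the first index with
$\beta_J>0$. As in the usual proof of Descartes' rule of signs, we
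divide~\eqref{eq:series} by $t^{2J}$. Every term on the left is then nondecreasing
in $t$. The right-hand side becomes
\[
\frac{(1-\theta)^2}{t^{2J-4}\bigl(3t\,w_m(t)+(1-\theta)t^4\bigr)},
\]
which is decreasing, because $(t\,w_m)'=\frac12e^{-2t}(e^{2t}+1-2t)>0$. Thus
if~\eqref{eq:series} holds for some $t$, it holds for all larger $t$, and stability
is decided by the mode $k=1$.

Finally, at $t=1$ we have $X\geq\frac16$ and $T:=\tanh1<0.762<3-\sqrt5$, so that
\[
A-XT^2\leq T-\tfrac23-\tfrac16T^2=\tfrac16\bigl(5-(3-T)^2\bigr)<0 .
\]
Hence~\eqref{eq:crit} fails at $t=1$, and therefore for all $t\leq1$. For the first
mode this is the range $L\geq2\pi\delta_m$.
\end{proof}

\section{The Green's function on the strip}\label{sec:green}

Up to normalisation, \eqref{eq:G} is the classical stream function of a row of
point vortices~\cite[Art.~156]{Lamb32}; it is also treated
in~\cite[Section~5]{GP09}. For completeness we check what we have used.

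\begin{lemma}
The function $G$ satisfies $-\Delta G=\delta_{(0,0)}$ on $S_L$, as well
as~\eqref{eq:Gbound} and~\eqref{eq:Gfourier}.
\end{lemma}

\begin{proof}
The entire function $\sin(\pi z/L)$ has simple zeros on $L\Z$ and no others. So $G$
is harmonic on $S_L\setminus\{(0,0)\}$, and near the origin it differs from
$-\frac1{2\pi}\log|x+\iu y|$ by a harmonic function. This gives the equation.
Property~\eqref{eq:Gbound} follows from
$|\sin(\pi x/L)|\leq|\sin(\pi(x+\iu y)/L)|\leq\cosh(\pi y/L)$. With
$\omega:=e^{2\pi(\iu x-|y|)/L}$ we have, for $y\neq0$,
\[
G(x,y)=-\frac{|y|}{2L}-\frac1{2\pi}\log|1-\omega|
=-\frac{|y|}{2L}+\frac1{2\pi}\re\sum_{k\geq1}\frac{\omega^k}k .
\]
The series converges uniformly in $x$, and termwise integration
gives~\eqref{eq:Gfourier}. The case $y=0$ follows from~\eqref{eq:Gbound} by
dominated convergence.
\end{proof}

\section{Discussion and conclusions}\label{sec:discussion}

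\subsection{Comparing mono- and bilayers}

The form~\eqref{eq:R} distinguishes the two structures only through the weight $w$,
and it increases with $w$. Since $w_b<w_m$, it follows that $f_1\leq g_1$. At equal
values of $\theta$ and $L/\delta$ the monolayer is therefore stable whenever the
bilayer is. The bilayer does better on large domains only because $\zeta$ ranges
over $[0,1]$, while $\mu$ cannot exceed $\frac12$. This confirms the explanation
offered in~\cite[Section~6.1]{GP09}.

\subsection{The constant $2/3$}

For the bilayer, dividing~\eqref{eq:series} by $t^2$ and letting $t\to0$ gives
$\zeta-\frac35\geq\frac13(1-\zeta)^2$. Stability for all $L$ thus requires
$\zeta\geq\frac52-\frac12\sqrt{69/5}\approx0.643$, which is the long-wave limit
found in~\cite{GP09}. The constant in Corollary~\ref{cor:size} is therefore within
$0.025$ of the best possible one.

\appendix

\section{The threshold functions in their original form}\label{app:compare}

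This appendix serves only to identify~\eqref{eq:f1g1} with the functions
of~\cite{GP09}; we refer to the arXiv version of that paper. Let $\nu=e^{-t}$ and
$z:=\frac13t^3-t$. For $w=w_m(t)$ and $w=w_b(t)$ respectively, \eqref{eq:P} reads
\begin{align*}
P(X)&=X^2-\bigl(z+\tfrac12(1-\nu^2)\bigr)X-\tfrac12\bigl((1+\nu^2)z+1-\nu^2\bigr),\\
P(X)&=X^2-\bigl(z+\tfrac14(3-4\nu^2+\nu^4)\bigr)X
-\tfrac14\bigl((1-\nu^4)z+(1-\nu^2)^2\bigr).
\end{align*}

For the monolayer put $\varsigma:=\frac12(1-\mu)$, so that
$X=\frac23\varsigma t^3$. Then
\[
-18P=-8t^6\varsigma^2+\bigl(4t^6-12t^4+6(1-\nu^2)t^3\bigr)\varsigma
+3(1+\nu^2)(t^3-3t)+9(1-\nu^2).
\]
With $t=-\log\nu$ this is the polynomial $\frac1{16}(e_1^2-e_2)$
of~\cite[Section~4.3]{GP09}. There $f_1$ is defined as $1-2\varsigma_2$, where
$\varsigma_2$ is the larger root, and this root corresponds to $X_+$.

For the bilayer $X=\frac13(1-\zeta)t^3$, and
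\begin{multline*}
12P=\tfrac43t^6\zeta^2-\bigl(\tfrac43t^6+4t^4-(3-4\nu^2+\nu^4)t^3\bigr)\zeta\\
+4t^4-4(1-\nu^2)t^3+3(1-\nu^4)t-3(1-\nu^2)^2 .
\end{multline*}
This is the polynomial $h_-$ of~\cite[Section~4.2]{GP09}. There $g_1$ is defined as
its smaller root $\zeta_1$, which again corresponds to $X_+$.

In both cases the roots are evaluated at $\nu=e^{-2\pi/\ell}\in(0,1)$, as in the
stability theorems of~\cite[Section~4]{GP09}. The exponent $+2\pi/\ell$ printed in
the definitions of $f_1$ and $g_1$ there is a misprint.

\end{document}
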